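\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\vep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title[Spectral dimensions of preferential attachment complexes]
{Spectral dimensions of preferential attachment simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60C05, 05C80. Secondary 05E45, 60J80, 60K37}
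\keywords{preferential attachment; simplicial complex; Hodge Laplacian; spectral dimension; random Apollonian network; mixing time.}

\begin{abstract}
We determine the power law at the bottom of the spectrum of every Hodge Laplacian of the preferential attachment simplicial complex, also known as network geometry with flavor. With probability one, the up-Laplacian of order $\ell$ has $n\lambda^{\theta_\ell+o(1)}$ eigenvalues in $(0,\lambda]$ as $\lambda\to0$, uniformly down to the spectral gap, which is $n^{-1/\theta_\ell+o(1)}$. This establishes the finite spectral dimensions $2\theta_\ell$ that had been observed in simulations. The exponent $\theta_\ell$ is the smaller of two numbers. One comes from typical branches of the complex. The other comes from rare places where the complex nearly has an $\ell$-dimensional hole, and we compute the cost of such a place exactly. As consequences we obtain a phase transition, an explicit spectral dimension under strong preferential attachment, counterexamples to the reported monotonicity in $\ell$, and the exponent of the mixing time of simple random walk. The results cover random $k$-trees and the random Apollonian network, whose spectral dimension lies strictly between $2$ and $3$.
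\end{abstract}

\maketitle

\section{Introduction}

\subsection{Growing complexes and their spectra}

We study the small eigenvalues of a random simplicial complex that grows by gluing a new $(k+1)$-simplex to an existing $k$-simplex, selected with probability affine in its degree. \cite{OS} found the joint limiting law of the degrees of this complex in all dimensions, together with its multivariate power-law tail. Degrees in related weighted models were analyzed by \cite{FIMS}. In physics the process is the \emph{network geometry with flavor} of \cite{BR}, at zero inverse temperature. Random $k$-trees and random Apollonian networks belong to the same family.

These complexes are contractible, so their homology says nothing about their large-scale shape. That information is carried by the small nonzero eigenvalues of their Laplacians. A Laplacian is said to have \emph{spectral dimension} $d_S$ if the number of its eigenvalues in $(0,\lambda]$, in a complex of size $n$, behaves like
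\begin{equation}\label{e:intro}
n\lambda^{d_S/2},\qquad \lambda\to0 .
\end{equation}
For the graph Laplacian of a box in $\mathbb Z^d$ one has $d_S=d$. In general $d_S$ governs diffusion, and it has been linked to the stability of synchronization (\cite{MTB2}).

Simulations by \cite{MB} and \cite{MTB1} indicated that the graphs of these complexes have a finite spectral dimension, although they are small worlds. \cite{TB} observed \eqref{e:intro} for the Hodge Laplacians of higher order, and reported that the spectral dimension increases with the order. Renormalization calculations are available for the deterministic counterparts of the model (\cite{BD,RB}). For the random complexes we know of no proof that a spectral dimension exists, and of no proposed formula for it.

We prove \eqref{e:intro} at the level of exponents, on all scales at once, and we identify $d_S$. Part of the answer has no deterministic analogue. A few simplices that happen to attract no new vertices can almost open a hole in the complex. Such \emph{traps} are only polynomially rare, and for some parameters they produce most of the small eigenvalues.

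The closest rigorous work is the following. \cite{FT} studied the largest adjacency eigenvalues of random Apollonian networks. \cite{MP} showed that random $k$-trees have polynomially small conductance, and constructed ``barriers'' that slow down rumor spreading. Our traps generalize their barriers to all orders. Counting eigenvalues by cutting a space along a branching process is standard for random recursive fractals (\cite{Hambly}). There the resistances are prescribed by the construction, whereas here they obey a nonlinear random recursion, as in \cite{HJ}. The embedding in continuous time is also standard; see \cite{AGS} and \cite{OS}.

\subsection{Setup}

Fix an integer $k\ge1$ and a \emph{flavor} $s\in\{-1\}\cup[0,\infty)$, and put
$$
\rho:=k+1+s,\qquad s_+:=\max\{s,0\}.
$$
We call $(k+1)$-simplices \emph{cells} and $k$-simplices \emph{faces}. The degree $D(\sigma)$ of a face $\sigma$ is the number of cells containing it, and its \emph{rate} is
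$$
r(\sigma):=1+s\big(D(\sigma)-1\big).
$$
The complex $G_0$ is a single cell with its subsimplices. To obtain $G_n$ from $G_{n-1}$, choose a face with probability proportional to its rate, and add the cell spanned by that face and a new vertex.

For $s=1/(1+\delta)$ with $\delta>-1$, the rate is proportional to $D(\sigma)+\delta$, and this is the model of \cite{OS}. For $s=0$ it is the random $(k+1)$-tree. For $s=-1$ each face is used at most once, and $k=2$ gives the planar random Apollonian network.

The chosen face is the \emph{base} of the new cell, the new vertex is its \emph{apex}, and its other $k+1$ faces are its \emph{new faces}. All faces of the initial cell count as new. A cell is a \emph{child} of its base. The \emph{parent} $\tau^-$ of a cell $\tau$ is the cell of which the base of $\tau$ is a new face. By induction, the cells and faces form a tree under incidence, and those containing a given simplex form a subtree. Two faces are \emph{adjacent} if they lie in a common cell. Connectedness of a set of faces refers to this relation.

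Let $X(t)$ be the continuous-time process in which each face $\sigma$ acquires a child at rate $r(\sigma)$. Its jump chain is $(G_n)$. The \emph{branch} of a cell is the complex generated by it and its descendants. The branch of a face consists of the face and the branches of its children. The \emph{future} of a face after a given time consists of the face and the branches of its children born after that time. Given the present, the futures of different faces are independent.

For a complex $K$, let $C^p(K)$ be the space of real $p$-cochains, $d$ the coboundary operator, and $Z^p(K)$ the space of cocycles. Thus $Z^0(K)$ consists of the constants. We write $|h|^2$ for the sum of $h(F)^2$ over the $p$-simplices $F$, and $|h|_A^2$ for the same sum over a subcomplex $A$. The \emph{up-Laplacian of order} $\ell\in\{0,\dots,k\}$ is $d^*d$ acting on $C^\ell(K)$. For $\ell=0$ it is the graph Laplacian. Our object of study is
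$$
N^{(\ell)}(K,\lambda):=\#\big\{\text{eigenvalues of } d^*d \text{ on } C^\ell(K) \text{ in } (0,\lambda]\big\}.
$$
The nonzero spectrum of the Hodge Laplacian $d^*d+dd^*$ on $C^\ell(K)$ is the union of those of the up-Laplacians of orders $\ell$ and $\ell-1$, so nothing is lost by this restriction.

Section \ref{s:main} states the main theorem. Section \ref{s:cons} describes its consequences for the graph, for random walk, and for the dependence on $\ell$. The proofs are in Section \ref{s:proofs}, and two elementary lemmas are placed in the Appendix.

\section{Power laws for the small eigenvalues}\label{s:main}

The spectral dimensions are expressed through the cost of extending a cocycle from a face into its branch. Let $B$ consist of a face $\sigma$ and the branches of some of its children. For $0\le p\le k$, define a quadratic form on $Z^p(\sigma)$ by
$$
Q_B^{(p)}(z):=\min\Big\{\sum_{F\in B,\ F\not\subset\sigma}h(F)^2:\ h\in Z^p(B),\ h|_\sigma=z\Big\}.
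$$
This form is additive over the children and increases as $B$ grows. We call its smallest eigenvalue the \emph{$p$-strength} of $B$. For $p=0$ the form counts the vertices outside $\sigma$. For $p=1$ it records the effective conductances between the vertices of $\sigma$.

Let $B(t)$ be the branch at time $t$ of a face that is childless at time $0$, and write $Q^{(p)}(t):=Q^{(p)}_{B(t)}$.

\begin{theorem}\label{t:energy}
For $0\le p\le k$ the limit
$$
a_p:=\lim_{t\to\infty}t^{-1}\log\big(1+\E\tr Q^{(p)}(t)\big)
$$
exists. We have $a_0=\rho$ and
\begin{equation}\label{e:abounds}
k-p+s\le a_p\le\max\Big\{0,\ \rho-\frac{p(k+2)}{k+1}\Big\}.
\end{equation}
The upper bound is strict if $s=-1$, $p=1$ and $k\ge2$. For every $m\ge1$,
\begin{equation}\label{e:moments}
\E\big(1+\tr Q^{(p)}(t)\big)^m\le e^{ma_pt+o(t)}.
\end{equation}
Suppose that $s\ge0$, or $p=0$, or $p=1$ and $k\ge2$. Then $a_p>0$, and for every $\eta>0$,
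\begin{equation}\label{e:whp}
\P\big(\text{the $p$-strength of $B(t)$ is at least } e^{(a_p-\eta)t}\big)\to1 .
\end{equation}
\end{theorem}

Set $a_{k+1}:=0$. From now on we assume that
\begin{equation}\label{e:H}
s\ge0 \text{ and } 0\le\ell\le k,\qquad\text{or}\quad s=-1\text{ and }\ell=0,\qquad\text{or}\quad (s,k,\ell)=(-1,2,1).
\end{equation}
Theorem \ref{t:energy} then gives $a_\ell>a_{\ell+1}$ and $a_\ell\ge s_+$. Define
\begin{equation}\label{e:theta}
\kappa_\ell:=(k-\ell)(k-\ell+2+s),\qquad
\theta_\ell:=\min\Big\{\frac{\rho}{a_\ell-a_{\ell+1}},\ \frac{\rho+\kappa_\ell}{a_\ell}\Big\}.
\end{equation}
Our main result says that the spectral dimension of order $\ell$ is $d_S^{(\ell)}=2\theta_\ell$.

\begin{theorem}\label{t:main}
Assume \eqref{e:H}. With probability one, for every $\vep>0$ there is a random $\lambda_0>0$ such that
\begin{equation}\label{e:main}
\big\lfloor n\lambda^{\theta_\ell+\vep}\big\rfloor\le N^{(\ell)}(G_n,\lambda)\le n\lambda^{\theta_\ell-\vep}
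\qquad\text{for all } n\ge1 \text{ and } 0<\lambda\le\lambda_0 .
\end{equation}
In particular, for $i=o(n)$ the $i$th smallest nonzero eigenvalue is $(i/n)^{1/\theta_\ell+o(1)}$, and the spectral gap is $n^{-1/\theta_\ell+o(1)}$.
\end{theorem}

The constant $\kappa_\ell$ solves an extremal problem in topology. Say that a cochain is \emph{carried} by a set $W$ of faces if it vanishes on every face outside $W$.

\begin{proposition}\label{p:kappa}
Let $0\le\ell<k$, let $K$ be a possible value of some $G_n$, and let $W$ be a set of faces of $K$ with total rate less than $\kappa_\ell$. Then every $(\ell+1)$-cocycle carried by $W$ is the coboundary of a cochain carried by $W$. The conclusion can fail when the total rate equals $\kappa_\ell$.
\end{proposition}

Equivalently, $\kappa_\ell$ is the least total rate of a set of faces such that the remaining faces generate a complex with nonzero reduced cohomology in degree $\ell$.

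\begin{remark}
The two terms in \eqref{e:theta} arise as follows. There are about $ne^{-\rho u}$ disjoint branches of age $u$. A typical one supports an eigenvalue of order $e^{-(a_\ell-a_{\ell+1})u}$, which gives the first term. With probability of order $e^{-\kappa_\ell u}$, an extremal set $W$ near the top of the branch receives no further children. The eigenvalue then drops to $e^{-a_\ell u}$, which gives the second term. The main work is to prove that no other mechanism produces more small eigenvalues.
\end{remark}

\begin{remark}
The theorem concerns exponents and does not give a constant in \eqref{e:intro}. We have no general closed form for $a_1,\dots,a_k$. For $s=-1$ and $k\ge3$ the higher orders are not covered, because we have not proved \eqref{e:whp} for $p\ge2$ in that case.
\end{remark}

\section{Phase transition and random walk}\label{s:cons}

For the graph Laplacian, \eqref{e:theta} reads
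\begin{equation}\label{e:graph}
d_S^{(0)}=\min\Big\{\frac{2\rho}{\rho-a_1},\ 2(k+1)+\frac{2k}{\rho}\Big\}.
\end{equation}
Each of the two terms is the minimum in part of the parameter range.

\begin{corollary}\label{c:phase}
$(i)$ If $s\le1$, in particular if $\delta\ge0$, the first term in \eqref{e:graph} is strictly smaller than the second, and $\rho\le d_S^{(0)}\le2\rho$.

$(ii)$ If $s\ge k+2$, that is, if $-1<\delta\le-(k+1)/(k+2)$, the second term is strictly smaller than the first, and
$$
d_S^{(0)}=2(k+1)+\frac{2k(1+\delta)}{k+2+\delta(k+1)} .
$$

$(iii)$ For the random Apollonian network, $2<d_S^{(0)}<3$ and $2/d_S^{(0)}+2/d_S^{(1)}=1$.
\end{corollary}

\begin{remark}
For the deterministic complexes, \cite{BD} obtained $d_S\sim2k\log k$ as $k\to\infty$, and they saw numerically that randomness lowers the spectral dimension. By part $(i)$ it is lowered to order $k$. For the random Apollonian network, \cite{TB} fitted $d_S^{(0)}=3.03\pm0.03$ with $2000$ vertices. Part $(iii)$ shows that the true value is below the topological dimension $3$.
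\end{remark}

\begin{corollary}\label{c:walk}
Almost surely, the relaxation time and the mixing time of lazy simple random walk on the graph of $G_n$ are both $n^{1/\theta_0+o(1)}$. If $t_n\to\infty$ and $t_n\le n^{1/\theta_0}$, then the probability of being at the starting vertex after $t_n$ steps, averaged uniformly over that vertex, is $t_n^{-\theta_0+o(1)}$.
\end{corollary}

Finally we compare different orders. The second part of the next result shows that the monotonicity reported by \cite{TB} fails in high dimensions.

\begin{corollary}\label{c:orders}
$(i)$ For $s\ge0$ we have $\sum_{\ell=0}^k2/d_S^{(\ell)}\ge1$, with equality exactly when the first term in \eqref{e:theta} attains the minimum for every $\ell$.

$(ii)$ If $s=1$ and $k\ge17$, then $d_S^{(k-3)}<d_S^{(0)}$. If $s=0$ and $k\ge23$, then $d_S^{(k-5)}<d_S^{(0)}$.
\end{corollary}

\begin{remark}
For $k=2$ and $s=1$, the values $4.82$, $6.04$, $7.8$ fitted by \cite{TB} give $1.00$ for the sum in part $(i)$.
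\end{remark}

\section{Proofs}\label{s:proofs}

Positive constants $c,C$ may change from line to line. They depend only on $k$, $s$ and parameters that have been fixed. We write $\nu(K)$ for the number of cells of $K$, and
$$
\|h\|_K^2:=\sum_{\text{cells }\tau\in K}|h|_\tau^2 .
$$
We use two notions from the Appendix: the splitting of a future into independent \emph{parts} (Lemma \ref{l:branching}), and the constant $C_0$ of Lemma \ref{l:cell}.

\subsection{Proof of Theorem \ref{t:energy}}

Fix $p$, and write $Q(t)=Q^{(p)}(t)$, $Y(t)=1+\tr Q(t)$ and $q(t)=\E Y(t)$. The inequality $Q\ge x$ means that all eigenvalues of $Q$ are at least $x$. Since $\tr Q^{(0)}(t)=\nu(B(t))/(k+1)$, the case $p=0$ follows from Lemma \ref{l:branching}. Assume $p\ge1$.

The first lemma turns one large eigenvalue with positive probability into a large strength with high probability.

\begin{lemma}\label{l:amplify}
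Suppose that $s\ge0$, or that $p=1$ and $k\ge2$. For all $\alpha,\vep\in(0,1)$ there is $t_1$ such that, for all $t\ge0$ and $x>0$,
$$
\P\big(\tr Q(t)\ge x\big)\ge\alpha\quad\Longrightarrow\quad\P\big(Q(t+t_1)\ge2x\big)\ge1-\vep .
$$
\end{lemma}

\begin{proof}
Let $s\ge0$. Write $\Gamma$ for the permutation group of the vertices of $\sigma$, and $b=\dim Z^p(\sigma)$. The representation $Z^p(\sigma)$ of $\Gamma$ is the $p$th exterior power of the standard representation, and so it is irreducible (\cite{FH}, Proposition 3.12). Hence $\sum_{g\in\Gamma}\langle z,gv\rangle^2=|\Gamma|/b$ for all unit vectors $z,v$.

Split the rate of $\sigma$ into $|\Gamma|$ equal pieces as in Lemma \ref{l:branching}$(b)$. Then $Q(t)=\sum_{g\in\Gamma}Q_g$, where the forms $Q_g$ are i.i.d.\ and their law is $\Gamma$-invariant. With probability at least $\alpha/|\Gamma|$ there is a unit vector $v$ such that $Q_g(\cdot)\ge x'\langle\cdot,v\rangle^2$, where $x'=x/(b|\Gamma|)$. Cover the unit sphere by finitely many balls of radius $1/(4b)$. This gives a unit vector $v_0$ such that, with probability at least $c\alpha$, one can take $v$ within $1/(4b)$ of $v_0$.

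By symmetry and independence, with probability at least $(c\alpha)^{|\Gamma|}$ each $Q_g$ admits such a vector within $1/(4b)$ of $gv_0$. On that event
$$
Q(t)\ge x'|\Gamma|\Big(\frac1b-\frac1{2b}\Big)=\frac{x}{2b^2}.
$$
Therefore each child of $\sigma$ has, independently and with probability bounded below in terms of $\alpha$, the property that all its new faces reach strength $x/(2b^2)$ at age $t$. By Lemma \ref{l:cell}$(c)$, each such child born before $t_1$ contributes at least $x/(2b^2C_0)$ to $Q(t+t_1)$. The number of children born before $t_1$ tends to infinity with $t_1$, and the claim follows.

Now let $s=-1$, $p=1$ and $k\ge2$. A Schur complement of a graph Laplacian is a weighted graph Laplacian, so
$$
Q(t)(df)=\sum_{\{v,v'\}\subset\sigma}c_{vv'}\big(f(v)-f(v')\big)^2,\qquad c_{vv'}\ge0 .
$$
By symmetry, $\P(c_{vv'}\ge cx)\ge c\alpha$ for each pair.

Fix $v,v'$. Let $\tau_1$ be the child of $\sigma$, and let $\tau_{i+1}$ be the child of a prescribed new face of $\tau_i$ that contains $v$ and $v'$. Such a face exists because $k\ge2$. Let $w_i$ be the apex of $\tau_i$. The faces $\tau_i\setminus\{v'\}$ and $\tau_i\setminus\{v\}$, $i\ge1$, have independent branches. With probability at least $(c\alpha)^2$, the $i$th pair provides at age $t$ conductances at least $cx$ from $v$ to $w_i$ and from $w_i$ to $v'$. These routes are in parallel. So for any $R$, if $t_1$ is large, then with probability close to one $Q(t+t_1)(df)\ge Rx(f(v)-f(v'))^2$ for all $f$. Intersect these events over all pairs and take $R$ large.
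\end{proof}

\begin{proof}[Proof of Theorem \ref{t:energy}]
\emph{Step 1: the limit.} Let $z$ be a unit vector and $h$ its minimal extension to $B(t)$. Extend $h$ minimally into the future of each face $\sigma'$ of $B(t)$. By Lemmas \ref{l:branching}$(b)$ and \ref{l:cell}$(a)$,
$$
\E\big[Q(t+u)(z)\mid B(t)\big]\le Q(t)(z)+q(u)\sum_{\sigma'}\lceil r(\sigma')\rceil\,|h|_{\sigma'}^2\le Cq(u)\big(1+Q(t)(z)\big).
$$
Thus $q(t+u)\le Cq(t)q(u)$. Since $q$ is nondecreasing and at least $1$, the limit $a_p\ge0$ exists by subadditivity.

\emph{Step 2: the bounds.} Fix a $p$-simplex $F\subset\sigma$ and a cocycle $z$ with $z(F)=1$. The total rate of the faces containing $F$ changes by $k-p+s$ whenever one of them has a child, so its mean is $e^{(k-p+s)t}$. By Lemma \ref{l:cell}$(a)$, each cell containing $F$ contributes at least $c$ to $Q(t)(z)$. This proves the lower bound in \eqref{e:abounds}.

For the upper bound we extend $z$ one cell at a time. On a face, $dd^*=k+1$ on $Z^p$. So a cocycle $h$ on the base $\sigma'$ of a cell $\tau$ has the primitive $\varphi=d^*h/(k+1)$, with $|\varphi|^2=|h|_{\sigma'}^2/(k+1)$. Extend $\varphi$ by zero to $\tau$ and put $h=d\varphi$ there. Then $|h|^2_\tau=\frac{k+2}{k+1}|h|^2_{\sigma'}$. Every $p$-simplex of $\tau$ lies in $k+1-p$ faces of $\tau$. Hence $\Phi(t):=\sum_{\sigma'\in B(t)}r(\sigma')|h|^2_{\sigma'}$ jumps by $\beta|h|^2_{\sigma'}$ at rate $r(\sigma')$, where
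$$
\beta=s+(k+1-p)\frac{k+2}{k+1}-1=\rho-\frac{p(k+2)}{k+1}.
$$
So $\E\Phi(t)=e^{\beta t}|z|^2$. Since $|h|^2$ grows at mean rate $\Phi(t)/(k+1)$, we get $a_p\le\max\{0,\beta\}$.

Suppose $s=-1$, $p=1$ and $k\ge2$, so that $\beta>0$. For $h=df$, the rule above gives each apex the mean of $f$ over its base. Consider the event that $B(1)$ has exactly two cells, the child $\tau$ of $\sigma$ and the child of $\tau\setminus\{v\}$. If the second apex is given the mean, then
$$
\Phi(1)=\sum_{\text{new faces }\sigma'\text{ of }\tau}|df|^2_{\sigma'}+\beta|df|^2_{\tau\setminus\{v\}}.
$$
Differentiate in the value at the first apex, at the mean of $f$ over $\sigma$. The first sum has derivative zero. The last term does not, unless $f(v)$ equals that mean. Modify the rule by using the minimizing value on each of these events. Then $\E\Phi(1)<e^\beta|z|^2$ for all $z\ne0$, so $\E\Phi(1)\le e^{\beta'}|z|^2$ for some $0<\beta'<\beta$. Apply the modified rule to every childless face in each unit time interval. Then $\E\Phi(i)\le e^{\beta'i}|z|^2$, and the mean increase of $|h|^2$ during $[i,i+1]$ is at most $C\E\Phi(i)$. Therefore $a_1\le\beta'$.

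\emph{Step 3: moments.} Fix $t_0$, and send all vertices of $B(t_0)$ outside $\sigma$ to one vertex of $\sigma$. This is a simplicial retraction onto $\sigma$. Pulling back a unit vector $z$ gives an extension whose values are bounded by $1$. Extending it further into the futures, we get a coupling in which
$$
Y(t_0+t)\le C\sum_{i=1}^{\mathcal N}Y_i(t).
$$
Here $\mathcal N$ is the number of parts at time $t_0$, the $Y_i$ are independent copies of $Y$ that are independent of $\mathcal N$, and $C$ does not depend on $t_0$.

The inequality of \cite{Rosenthal} states that $\E(\sum\xi_i)^m\le C_m(\sum\E\xi_i^m+(\sum\E\xi_i)^m)$ for independent $\xi_i\ge0$. With Lemma \ref{l:branching} it gives
$$
\|Y(t_0+t)\|_{L^m}\le C_me^{\rho t_0/m}\|Y(t)\|_{L^m}+C_me^{\rho t_0}q(t).
$$
Given $\eta>0$ and $m>\rho/\eta$, choose $t_0$ with $C_me^{\rho t_0/m}\le e^{\eta t_0}$. Iterating,
\begin{equation}\label{e:Lm}
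\|Y(t)\|_{L^m}\le C_{m,\eta}\sup_{0\le u\le t}e^{2\eta(t-u)}q(u).
\end{equation}
This extends to smaller $m$ by monotonicity of the norms. Letting $\eta\to0$ proves \eqref{e:moments}.

\emph{Step 4: positivity and \eqref{e:whp}.} A branch with at least one cell has $\tr Q\ge c$. So Lemma \ref{l:amplify} can be iterated with $\alpha=\vep=1/2$, and $a_p\ge(\log2)/t_1>0$.

Given $t$, choose $t'\le t$ at which $q(u)e^{-a_pu/2}$ is at least half of its supremum over $[0,t]$. Since $q(u)=e^{a_pu+o(u)}$, we have $t'/t\to1$. By \eqref{e:Lm} with $\eta=a_p/4$, $\|Y(t')\|_{L^2}\le Cq(t')$. The Paley--Zygmund inequality and the monotonicity of $Y$ give $\P(Y(t)\ge q(t')/2)\ge c$, where $q(t')=e^{a_pt+o(t)}$. Lemma \ref{l:amplify} now yields \eqref{e:whp}.
\end{proof}

\subsection{Proof of Proposition \ref{p:kappa}}\label{ss:kappa}

Put $j=k-\ell\ge1$, and note that
\begin{equation}\label{e:kappa}
\kappa_\ell=(j+1)+j(j+s)+(j-1).
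\end{equation}
Suppose that $\omega\in Z^{\ell+1}(K)$ is carried by $W$ and is not the coboundary of a cochain carried by $W$. Let $\cS\subset W$ be the set of faces on which $\omega$ does not vanish. Then $\omega$ is a sum of cocycles, one for each component of $\cS$, so we may assume that $\cS$ is connected. We show that its total rate is at least $\kappa_\ell$.

Let $\cT$ be the set of cells containing a face of $\cS$, and let $m=|\cT|$. For $\tau\in\cT$, let $R_\tau$ be the intersection of the $(\ell+1)$-simplices of $\tau$ on which $\omega\ne0$. By Lemma \ref{l:cell}$(b)$, $\chi_\tau:=\ell+1-|R_\tau|\ge0$, and $\tau$ has $j+1+\chi_\tau$ faces in $\cS$. The incidence graph of $\cT$ and $\cS$ is a tree. Counting its edges gives
$$
\sum_{\tau\in\cT}(j+1+\chi_\tau)=\sum_{\sigma\in\cS}D(\sigma)=m+|\cS|-1,
$$
and hence
\begin{equation}\label{e:rate}
\sum_{\sigma\in\cS}r(\sigma)=(j+1)+(m-1)(j+s)+\sum_{\tau\in\cT}\chi_\tau .
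\end{equation}
If $m\ge j+2$, this is at least \eqref{e:kappa}, because $j+s\ge j-1$. So assume $m\le j+1$. The intersection $I$ of the cells of $\cT$ then has at least $k+3-m\ge\ell+2$ vertices.

Let $\cH$ be the family of simplices $F$, the empty one allowed, that lie in a cell of $\cT$ and satisfy $R_\tau\subset F$ for every $\tau\in\cT$ containing $F$. If $F\in\cH$ and $F\subset\tau\in\cT$, then every face of $\tau$ containing $F$ belongs to $\cS$. The cells and faces containing $F$ form a subtree, so all of them belong to $\cT$ and $\cS$. It follows that $\cH$ is closed under taking larger simplices of $K$, and that cochains supported on $\cH$ are carried by $\cS$. These cochains form a cochain complex, in which $\omega$ represents a nonzero class of degree $\ell+1$.

Filter this complex by the size of $F'=F\setminus I$. The set of cells of $\cT$ containing $F$ depends only on $F'$. So the members of $\cH$ with a given $F'$, if there are any, are the sets $F'\cup F''$ with
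$$
R(F')\subset F''\subset I,\qquad R(F'):=I\cap\bigcup_{\tau\in\cT,\ \tau\supset F'}R_\tau .
$$
The corresponding summand of the associated graded complex is a shifted augmented cochain complex of the simplex $I\setminus R(F')$. It is exact unless $R(F')=I$, in which case it is concentrated in degree $|F'|+|I|-1$. A nonzero class in degree $\ell+1$ therefore forces $|I|=\ell+2$ and $\bigcup_\tau R_\tau=I$. In particular $m=j+1$.

Suppose that $\chi_\tau=0$, so that $R_\tau=I\setminus\{x\}$ for some $x$. The cocycle condition on the sets $R_\tau\cup\{v,v'\}$ shows that $|\omega(R_\tau\cup\{v\})|$ is the same nonzero number for all $v\in\tau\setminus R_\tau$. Choose $\tau'\in\cT$ with $x\in R_{\tau'}$. A vertex $v\in(\tau\cap\tau')\setminus I$ would give a simplex $R_\tau\cup\{v\}$ of $\tau'$ that misses $x$ and on which $\omega\neq0$, which is impossible. Thus $\tau\cap\tau'=I$, which has $k+2-j$ vertices.

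So it takes at least $j$ steps through common faces to go from $\tau$ to $\tau'$. As $m=j+1$, the cells of $\cT$ form a path and $\tau$ is one of its ends. Hence at most two cells have $\chi_\tau=0$, and $\sum_\tau\chi_\tau\ge j-1$. Now \eqref{e:rate} is at least \eqref{e:kappa}, as required.

\emph{The trap.} It remains to give an example with equality. We also allow $j=0$, for later use. Label the vertices of a childless face as $U\cup\{w_{-1},\dots,w_{j-1}\}$ with $|U|=\ell$. Attach successively the cells
$$
\tau_i=U\cup\{w_{i-1},\dots,w_{i+j}\},\qquad i=0,\dots,j+1,
$$
with apexes $w_{i+j}$. Let $\varphi$ equal $1$ on the oriented simplices $(w_i,U)$ with $i>j$, and $0$ on all other $\ell$-simplices. Then $\omega_{\rm trap}:=d\varphi$ equals $\pm1$ on the simplices $U\cup\{w_i,w_{i'}\}$ with $i\le j<i'$, and vanishes elsewhere. In particular it vanishes on $\tau_0$.

Call a face a \emph{wall} if $\omega_{\rm trap}$ does not vanish on it. For $j=0$ there are no walls. For $j\ge1$, the cells $\tau_1$ and $\tau_{j+1}$ have $j+1$ walls each, the cells between them have $j+2$ each, and $j$ walls are shared by two cells. The total rate of the walls is therefore $j(j+2)+js=\kappa_\ell$.

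The $\ell$-simplices in the boundary of $U\cup\{w_j,w_{j+1}\}$ lie in the faces
$$
\tau_0\setminus\{w_{j-1}\},\qquad\tau_{j+1}\setminus\{w_j\},\qquad\tau_1\setminus\{y\}\quad(y\in U).
$$
We call these faces \emph{anchors}. They are not walls. Every $f$ with $df=\omega_{\rm trap}$ satisfies
\begin{equation}\label{e:anchor}
\sum_{\text{anchors }\sigma}|f|^2_\sigma\ge\frac1{\ell+2},
\end{equation}
so no such $f$ is carried by the walls. This completes the proof. \qed

\subsection{Proof of Theorem \ref{t:main}: the lower bound}

Write $a=a_\ell$, $a'=a_{\ell+1}$ and $j=k-\ell$, and drop the index $\ell$ from $\kappa_\ell$, $\theta_\ell$ and $N^{(\ell)}$. Our complexes are contractible, so for $\omega\in Z^{\ell+1}(K)$ we may define
$$
\M(\omega):=\min\{|f|^2:\ df=\omega\}.
$$
The minimizer depends linearly on $\omega$. By the min-max principle, with $V$ ranging over subspaces of $Z^{\ell+1}(K)$,
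\begin{equation}\label{e:minmax}
\begin{split}
N(K,\lambda)&=\max\big\{\dim V:\ |\omega|^2\le\lambda\M(\omega)\text{ on }V\big\}\\
&=\min\big\{\operatorname{codim}V:\ |\omega|^2>\lambda\M(\omega)\text{ on }V\setminus\{0\}\big\}.
\end{split}
\end{equation}
By Lemma \ref{l:branching}$(a)$, it is enough to prove the theorem on each of the events
$$
\Omega_R:=\big\{R^{-1}e^{\rho t}\le\nu(X(t))\le Re^{\rho t}\text{ for all }t\ge0\big\}.
$$

Fix $\vep>0$, and let $T,L$ be integers with $L$ large and $(\theta+\vep)L\le\rho T$. If the first term in \eqref{e:theta} is the minimum (case 1), put $u=L/(a-a'-3\eta)$ and $\kappa'=0$. Otherwise (case 2), put $u=L/(a-2\eta)$ and $\kappa'=\kappa$. Here $\eta>0$ is so small that $(\rho+\kappa')u\le(\theta+\vep/2)L$. In particular $T\ge u+1$.

The complex $X(T-u-1)$ has at least $\nu(X(T-u-1))$ childless faces. Call such a face \emph{successful} if its branch at time $T-u$ is exactly the trap of Section \ref{ss:kappa}, and the futures after $T-u$ satisfy the following conditions.
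\begin{itemize}
\item The future of each anchor has $\ell$-strength at least $e^{(a-\eta)u}$ at time $T$.
\item In case 1, the future of each wall has $\tr Q^{(\ell+1)}\le e^{(a'+\eta)u}$ at time $T+1$. In case 2, the future of each wall has no cells at time $T+1$.
\end{itemize}
The anchors have rate at least $1$, since they are childless if $j\ge1$, and $s\ge0$ if $j=0$. So by Theorem \ref{t:energy} the faces are successful independently, each with probability at least $ce^{-\kappa'u}$.

Let $t'\in[T,T+1]$. For the $i$th successful face, extend $\omega_{\rm trap}$ minimally into the futures of the walls, and by zero elsewhere. This gives cocycles $\omega_i$ on $X(t')$ with disjoint supports. We have $|\omega_i|^2\le Ce^{(a'+\eta)u}$ in case 1, and $|\omega_i|^2\le C$ in case 2. Any primitive of $\omega=\sum c_i\omega_i$ is a cocycle on the future of every anchor. So \eqref{e:anchor} gives
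$$
\M(\omega)\ge\frac{e^{(a-\eta)u}}{\ell+2}\sum_ic_i^2\ge e^L|\omega|^2 .
$$
By \eqref{e:minmax}, $N(X(t'),e^{-L})$ is at least the number of successful faces.

Given $X(T-u-1)$ with at least $R^{-1}e^{\rho(T-u-1)}$ cells, that number is binomial with mean at least $ce^{\rho T-(\theta+\vep/2)L}\ge ce^{cT}$. By Chebyshev's inequality it is less than half its mean with probability at most $Ce^{-cT}$. This is summable over our pairs $(T,L)$. So almost surely on $\Omega_R$, for all large $L$ and all $T\ge(\theta+\vep)L/\rho$,
$$
\inf_{T\le t'\le T+1}N(X(t'),e^{-L})\ge e^{\rho T-(\theta+\vep)L}.
$$
On $\Omega_R$, each $G_n$ with $n\ge1$ equals $X(t')$ for some $t'\in[T,T+1]$ with $cn\le e^{\rho T}\le Cn$. Taking $L=\lceil\log(1/\lambda)\rceil$ gives the lower bound in \eqref{e:main} with $2\vep$ in place of $\vep$. Note that there is nothing to prove when $n\lambda^{\theta+2\vep}<1$. \qed

\subsection{Proof of Theorem \ref{t:main}: the upper bound}

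By \eqref{e:minmax} we must find small primitives for all cocycles in a subspace of small codimension. A cocycle of unit norm is small on faces whose branches are strong. On each time scale we use Proposition \ref{p:kappa} to remove it from the weak faces, and then we glue local primitives together. We start with two deterministic lemmas.

\begin{lemma}\label{l:glue}
Let $K$ have at most $H$ generations of cells, and let $\omega\in Z^{\ell+1}(K)$. For each cell $\tau$, let $y_\tau\in C^\ell(\tau)$ satisfy $dy_\tau=\omega|_\tau$. For a noninitial cell $\tau$ with base $\sigma_\tau$, let $M_\tau$ be the largest eigenvalue of the form $Q^{(\ell)}$ of its branch. Then
$$
\M(\omega)\le H\Big(\sum_\tau|y_\tau|^2+\sum_{\tau\text{ noninitial}}M_\tau\,|y_{\tau^-}-y_\tau|^2_{\sigma_\tau}\Big).
$$
\end{lemma}

\begin{proof}
The restriction of $y_{\tau^-}-y_\tau$ to $\sigma_\tau$ is a cocycle. Let $h_\tau$ be its minimal extension to the branch of $\tau$. On $\tau$ put $f_\tau=y_\tau+\sum_{\tau'}h_{\tau'}$, where $\tau'$ runs over the noninitial cells among $\tau$ and its ancestors. Then $f_\tau=f_{\tau^-}$ on $\sigma_\tau$, so the $f_\tau$ define a primitive of $\omega$ on $K$. On the simplices created with $\tau$ it is a sum of at most $H$ terms. Apply the Cauchy--Schwarz inequality and sum.
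\end{proof}

\begin{lemma}\label{l:correct}
Let $\ell<k$. Let $W$ be a set of faces of $K$, each component of which has total rate less than $\kappa$ and is incident to at most $n_0$ cells. Then for every $\omega\in Z^{\ell+1}(K)$ there is $e\in C^\ell(K)$, carried by $W$, such that
$$
\|e\|_K^2\le C\|\omega\|_K^2,\qquad\|\omega-de\|_K^2\le C\sum_{\sigma\notin W}D(\sigma)|\omega|^2_\sigma ,
$$
where $C$ depends only on $k$ and $n_0$.
\end{lemma}

\begin{proof}
Fix a component $W'$, and let $K'$ be the complex generated by the cells incident to it. Write $\omega|_{K'}=\omega'+\omega''$, where $\omega'$ is the orthogonal projection onto the cocycles of $K'$ that vanish on all faces outside $W'$. Only finitely many pairs $(K',W')$ can occur, up to isomorphism. Therefore
$$
|\omega''|^2\le C\sum_{\sigma\in K',\ \sigma\notin W'}|\omega|_\sigma^2 .
$$
The rest of $K$ is attached to $K'$ along faces outside $W'$. So $\omega'$ extends by zero to a cocycle of $K$ carried by $W'$. By Proposition \ref{p:kappa}, $\omega'=de'$ with $e'$ carried by $W'$. Such an $e'$ vanishes on all cells outside $K'$, and by finiteness again we may take $|e'|\le C|\omega'|$.

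Different components are incident to different cells. Let $e$ be the sum of the $e'$. On a cell with no face in $W$ we have $e=0$ and $|\omega|^2_\tau\le\sum_{\sigma\subset\tau}|\omega|_\sigma^2$. Summing over cells proves the lemma.
\end{proof}

In the rest of this subsection, strength means $(\ell+1)$-strength, and $o(L)$ denotes a deterministic term that is uniform in the parameters being varied. The next lemma says that being weak is essentially as costly as having no children for a corresponding time.

\begin{lemma}\label{l:tail}
Suppose $a'>0$, and fix $A\ge1$. Let $0\le v\le u\le AL$, and consider a face of rate $r\le A$. The probability that its future has strength less than $C_0e^{a'v}$ after time $u$ is at most $e^{-r(u-v)+o(L)}$.
\end{lemma}

\begin{proof}
Under \eqref{e:H}, the assumption $a'>0$ implies that $j\ge1$, that $j+s\ge1$, and that \eqref{e:whp} holds for $p=\ell+1$. Fix $\eta>0$ and put $v'=v+\eta L$. It suffices to prove the bound $e^{-r(u-v')+2\eta L}$ for large $L$, and we may assume $v'\le u$ and $r>0$. Let $M=\lfloor\gamma L\rfloor$, where $\gamma>0$ is so small that, for large $L$,
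$$
C_0^{M+1}\le e^{a'\eta L/2},\qquad\binom{k+1}{j}^M\le e^{\eta L}.
$$

Number the new faces of every cell. A \emph{strategy} is a sequence $J_1,\dots,J_M$ of $j$-subsets of $\{1,\dots,k+1\}$. It marks faces as follows. Initially only the given face is marked. At the $i$th birth of a child of a marked face, $i\le M$, the new faces of that child with numbers in $J_i$ are marked. On the event in the lemma, repeated use of Lemma \ref{l:cell}$(c)$ gives a strategy for which the branches of all faces marked in this way have strength less than $C_0^{M+1}e^{a'v}$ at time $u$.

Fix a strategy. After $i$ births the marked faces have total rate $r+i(j+s)$. By \eqref{e:NB}, the probability of fewer than $M$ births by time $u-v'$ is at most $M^Ae^{-r(u-v')}$.

Otherwise, at the $M$th birth at least $M$ of the newly marked faces have rate at least $1$. Their futures contain independent copies of $B(v')$. Since $\eta L\le v'\le AL$, \eqref{e:whp} shows that each has strength below $e^{a'v'-a'\eta L/2}$ with probability at most $\vep_L$, where $\vep_L\to0$. A union bound over the strategies gives
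$$
e^{\eta L}\big(M^Ae^{-r(u-v')}+\vep_L^M\big),
$$
and $\vep_L^M$ decays faster than any exponential in $L$.
\end{proof}

Put $N^*(t,L):=\sup_{t\le t'\le t+1}N(X(t'),e^{-L})$. The following is the main estimate.

\begin{lemma}\label{l:mean}
For each $A\ge1$, uniformly in $0\le t\le AL$,
$$
\E N^*(t,L)\le e^{\rho t-\theta L+o(L)} .
$$
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$. For $t'\in[t,t+1]$ put $K_0=X(t')$. For integers $i\ge1$ put $K_i=X(t-i)$ if $i\le t$, and $K_i=\emptyset$ otherwise. The \emph{level} of a cell is the largest $i$ for which it lies in $K_i$. Let $D_i(\sigma)$ be the degree in $K_i$, with $D_i(\sigma)=1$ if $\sigma\notin K_i$, and write $\|\cdot\|_i=\|\cdot\|_{K_i}$. Set
$$
u_0=\frac La,\qquad u_1=\frac L{a-a'},\qquad x_i=e^{ai-L},\qquad K^*=K_{\lceil u_1\rceil}.
$$
A level $i\le t$ is \emph{intermediate} if $u_0<i<u_1$. There are no such levels when $a'=0$. For intermediate $i$ we have $x_i=e^{a'v_i}$, where $v_i=(ai-L)/a'\in(0,i)$.

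\emph{Step 1: exceptional faces.} Let $i$ be intermediate. Let $\str(\sigma)$ be the strength of the branch of $\sigma$ in $X(t)$, and call a face $\sigma\in K_i$ \emph{$i$-weak} if $\str(\sigma)<x_i$. Put $n_1=\lceil2\kappa+3C_0\rceil$. A face $\sigma\in K_i$ is \emph{exceptional at level $i$} in any of the following cases.
\begin{itemize}
\item[(E1)] $D_i(\sigma)>n_1$ and $\str(\sigma)<D_i(\sigma)x_i/(3C_0)$.
\item[(E2)] $s=-1$, and there are $i$-weak faces $\sigma=\sigma_0,\sigma_1,\dots,\sigma_{n_1}$, each after the first being a new face of the child of the preceding one.
\item[(E3)] $\sigma$ lies in a component of $W_i'$ whose total rate in $K_i$ is at least $\kappa$. Here $W_i'$ is the set of $i$-weak faces that satisfy neither (E1) nor (E2).
\end{itemize}
Faces of $W_i'$ have degree at most $n_1$. Moreover, there is a constant $n_2$ such that a connected subset of $W'_i$ with total rate less than $\kappa$ has fewer than $n_2$ faces. For $s\ge0$ this holds because rates are at least $1$. For $s=-1$, the exclusion of (E2) bounds the size of every component.

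We claim that the expected number of exceptional faces at level $i$ is at most
\begin{equation}\label{e:exc}
e^{\rho(t-i)-\kappa(i-v_i)+o(L)}.
\end{equation}
By Lemma \ref{l:tail}, a face born by time $t-i$ has $\str<C_0x_i$ with conditional probability at most $\pi=e^{-(i-v_i)+o(L)}$, given its birth time.

For (E1), call a child of $\sigma$ in $K_i$ defective if one of its new faces is $i$-weak. Given their birth times, the $D_i(\sigma)-1$ children are defective independently, each with probability at most $(k+1)\pi$. By Lemma \ref{l:cell}$(c)$, every other child contributes at least $x_i/C_0$ to $\str(\sigma)$. So (E1) forces more than half of the children to be defective. This has probability at most $(4(k+1)\pi)^{n_1/2}$, a bound that is trivial when $4(k+1)\pi>1$.

For (E2) we have $j\ge2$. By Lemma \ref{l:cell}$(c)$, for each $m<n_1$ the child of $\sigma_m$ has a new face other than $\sigma_{m+1}$ with $\str<C_0x_i$. These $n_1$ faces have independent branches, given their birth times. Their positions relative to $\sigma$ can be chosen in at most $(k+1)^{2n_1}$ ways. So (E2) has probability at most $C\pi^{n_1}$.

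A face satisfying (E3) lies in a connected set of at most $n_2$ faces, all $i$-weak and of degree at most $n_1$, whose total rate is at least $\kappa$. Given $K_i$, there are at most $C\nu(K_i)$ candidates for such a set. The futures of its faces after time $t-i$ are independent, and all must have strength less than $x_i$ at time $t$. By Lemma \ref{l:tail}, this has probability at most $e^{-\kappa(i-v_i)+o(L)}$. Since $\E\nu(K_i)\le Ce^{\rho(t-i)}$, the claim \eqref{e:exc} follows.

Let $\cX$ be the set of faces that are exceptional at some intermediate level. The function $\rho i+\kappa(i-v_i)$ is affine in $i$. It equals $(\rho+\kappa)L/a$ at $u_0$ and $\rho L/(a-a')$ at $u_1$, so it is at least $\theta L$ in between. Also $\rho u_1\ge\theta L$. Hence
\begin{equation}\label{e:codim}
\E\big[|\cX|+\nu(K^*)\big]\le e^{\rho t-\theta L+o(L)} .
\end{equation}

\emph{Step 2: a good event.} Let $\cG$ be the event that the following hold for $t'=t+1$, and so for every $t'\in[t,t+1]$.
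\begin{itemize}
\item[(G1)] $K_0$ has at most $L^2$ generations of cells.
\item[(G2)] $M_\tau\le e^{ai+\eta L}$ for every noninitial cell $\tau$ of level $i$, where $M_\tau$ is computed in $K_0$.
\item[(G3)] $D_i(\sigma)\le e^{s_+(m-i)+\eta L}D_m(\sigma)$ for all faces $\sigma\in K_i$ and $0\le i<m\le t+1$.
\end{itemize}
The expected number of cells $g$ generations below the initial one is at most $e^{s_+(t+1)}((k+2)(t+1))^g/g!$. A cell of level $i$ has age at most $i+2$, and $M_\tau\le C\sum(1+\tr Q^{(\ell)})$, summed over the branches of its new faces. So \eqref{e:moments} and Markov's inequality, with moments of arbitrarily high order, control (G2) for each cell. Lemma \ref{l:branching}$(c)$ does the same for (G3). The union bounds cost a factor $e^{CL}$. Thus $\P(\cG^c)$ decays faster than any exponential in $L$.

\emph{Step 3: correcting the cocycle level by level.} Assume that $\cG$ holds. Let $\omega\in Z^{\ell+1}(K_0)$ vanish on $K^*$ and on every face of $\cX$, with $|\omega|=1$. We will show that
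\begin{equation}\label{e:poincare}
\M(\omega)\le e^{(1+3\eta)L}.
\end{equation}

For intermediate $i$, let $W_i$ be the set of $i$-weak faces that lie neither in $\cX$ nor in $K^*$. For other $i$, let $W_i=\emptyset$. By Step 1, Lemma \ref{l:correct} applies to $W_i$ in $K_i$ for intermediate $i$, with $n_0=n_1n_2$. Since $x_i$ increases with $i$,
\begin{equation}\label{e:nested}
W_{i-1}\cap K_i\subset W_i .
\end{equation}
If $i$ is intermediate and $\sigma\in K_i\setminus W_i$, then either $\omega|_\sigma=0$ or $\str(\sigma)\ge D_i(\sigma)x_i/n_1$. The quantity $\str(\sigma)|\omega|_\sigma^2$ is at most the sum of $\omega(F)^2$ over the simplices $F\not\subset\sigma$ in the branch of $\sigma$. By (G1), each $F$ occurs in at most $L^2$ such sums. Therefore
\begin{equation}\label{e:control}
\sum_{\sigma\in K_i\setminus W_i}D_i(\sigma)|\omega|^2_\sigma\le n_1L^2/x_i .
\end{equation}

We define $e_i\in C^\ell(K_i)$ by induction on $i$, so that $g_i:=\sum_{m\le i}e_m|_{K_i}$ is carried by $W_i$. We write $\omega_i:=\omega|_{K_i}-dg_i$.

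For $i\le u_0$ take $e_i=0$. Then $\|\omega_i\|_i^2\le C$ by Lemma \ref{l:cell}$(a)$.

For intermediate $i$, obtain $e_i$ by applying Lemma \ref{l:correct} to $\omega_{i-1}|_{K_i}$ and $W_i$. By \eqref{e:nested}, $\omega_{i-1}$ agrees with $\omega$ on every face of $K_i$ outside $W_i$. So \eqref{e:control} gives $\|\omega_i\|_i^2\le CL^2/x_i$, while $\|e_i\|_i^2\le C\|\omega_{i-1}\|^2_{i-1}$. In particular the constants do not accumulate from level to level.

For $i\ge u_1$ take $e_i=0$. Then $g_i=0$ by \eqref{e:nested}, and $\omega_i=0$.

In all cases,
\begin{equation}\label{e:budget}
e^{ai}\big(\|\omega_i\|_i^2+\|e_i\|_i^2\big)\le CL^2e^L .
\end{equation}

\emph{Step 4: gluing.} Let $P_\tau$ assign to a cocycle its primitive of least norm on the cell $\tau$. For $\tau$ of level $i$ put $y_\tau=P_\tau\omega_i+g_i|_\tau$, so that $dy_\tau=\omega|_\tau$. There are at most $CL$ levels, so \eqref{e:budget} gives $\sum_\tau|y_\tau|^2\le CL^4e^L$.

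If $\tau$ has level $i$ and $\tau^-$ has level $i'\ge i$, then
$$
|y_{\tau^-}-y_\tau|^2_{\sigma_\tau}\le CL\Big(|\omega_i|_\tau^2+|\omega_{i'}|^2_{\tau^-}+\sum_{i<m\le i'}|e_m|^2_{\sigma_\tau}\Big).
$$
A face $\sigma$ has at most $D_i(\sigma)$ children of level $i$. We bound this by (G3), using $m=i'+1$ and $D_{i'+1}(\sigma)=1$ for the middle term. Together with (G2), this shows that the sum of $M_\tau|y_{\tau^-}-y_\tau|^2_{\sigma_\tau}$ over the noninitial cells of level $i$ is at most
$$
CLe^{2\eta L}\sum_{m\ge i}e^{ai+s_+(m-i)}\big(\|\omega_m\|_m^2+\|e_m\|_m^2\big).
$$
Since $a\ge s_+$, \eqref{e:budget} bounds this by $CL^4e^{(1+2\eta)L}$. Lemma \ref{l:glue} now gives $\M(\omega)\le CL^7e^{(1+2\eta)L}$, which proves \eqref{e:poincare} for large $L$.

The vanishing conditions on $\omega$ have codimension at most $C(|\cX|+\nu(K^*))$, a bound that does not depend on $t'$. By \eqref{e:minmax}, this bounds $N^*(t,(1+4\eta)L)$ on $\cG$. On $\cG^c$ we use $N^*\le C\nu(X(t+1))$ and the Cauchy--Schwarz inequality. With \eqref{e:codim}, we get
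$$
\E N^*\big(t,(1+4\eta)L\big)\le e^{\rho t-\theta L+o(L)}.
$$
Since $A$ and $\eta$ are arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{e:main}]
Fix $\vep>0$ and $R$. It suffices to show that almost surely on $\Omega_R$,
\begin{equation}\label{e:goal}
N^*(T,L)\le e^{\rho T-(\theta-\vep)L}\quad\text{for all large integers $L$ and all integers }T\ge0.
\end{equation}
Indeed, taking $L=\lfloor\log(1/\lambda)\rfloor$ then gives the bound with $2\vep$ in place of $\vep$.

Let $A$ be a large constant. For $T\le AL$ and large $L$, Lemma \ref{l:mean} and Markov's inequality bound the probability that \eqref{e:goal} fails by $e^{-\vep L/2}$. This is summable over these pairs.

For $T>AL$, put $u=\theta L$ and $K'=X(T-u)$. For $t'\in[T,T+1]$, the complex $X(t')$ is obtained by attaching branches $B_\tau$ of cells along faces of $K'$. We have
\begin{equation}\label{e:bracket}
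N(X(t'),\lambda)\le C\nu(K')+\sum_\tau\big(N(B_\tau,\lambda)+C\big).
\end{equation}
To see this, require that $\omega$ vanish on $K'$, that $\omega|_{B_\tau}$ lie in an optimal subspace for the second line of \eqref{e:minmax}, and that its minimal primitive on $B_\tau$ vanish on the base. These primitives then combine with $0$ on $K'$ to give a primitive of $\omega$.

The branch of a cell is distributed as $X(\cdot)$ with the branches of all children of one initial face removed. Cocycles that vanish on that face extend by zero, and this does not decrease $\M$. So, by the first line of \eqref{e:minmax}, $N(B_\tau,\lambda)$ is at most $C$ plus the counting function of a copy of $X$ of the same age.

Group the terms of the sum in \eqref{e:bracket} by the parts of the futures of the faces of $K'$. Let $\xi$ be the contribution of one part for $\lambda=e^{-L}$, maximized over $t'$. Given $K'$, these variables are independent, and there are at most $C\nu(K')$ of them. Lemmas \ref{l:mean} and \ref{l:branching}, with $\rho-s_+\ge1$, give
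$$
\E\xi\le\int_0^{u+1}e^{s_+v}\big(C+e^{\rho(u-v)_+-\theta L+o(L)}\big)\,dv\le e^{\rho u-\theta L+o(L)},\qquad\E\xi^2\le Ce^{2\rho u}.
$$
Suppose $\nu(K')\le Re^{\rho(T-u)}$. Then the resulting bound for $N^*(T,L)$ has conditional mean at most $e^{\rho T-\theta L+o(L)}$ and conditional variance at most $Ce^{\rho(T+u)}$. By Chebyshev's inequality, for large $L$ it violates \eqref{e:goal} with probability at most $Ce^{-\rho T+(\rho+2)\theta L}$. This is at most $Ce^{-\rho T/2}$ if $A$ is large, which is summable over the pairs with $T>AL$. The Borel--Cantelli lemma proves \eqref{e:goal}.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{c:phase}]
If $(k,s)=(1,-1)$, then $\rho=1$, $a_1=0$ and $d_S^{(0)}=2$. Otherwise \eqref{e:abounds} gives
$$
\rho\le\frac{2\rho}{\rho-a_1}\le\frac{2\rho(k+1)}{k+2}.
$$
For $s\le1$ the right-hand side is at most $2(k+1)$, which proves $(i)$. For $s\ge k+2$ we have $\rho\ge2k+3>2(k+1)+2k/\rho$, which proves $(ii)$. In $(iii)$, Theorem \ref{t:energy} gives $\rho=2$, $0<a_1<2/3$ and $a_2=0$. So $d_S^{(0)}=4/(2-a_1)$ and $d_S^{(1)}=4/a_1$.
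\end{proof}

\begin{proof}[Proof of Corollary \ref{c:walk}]
Order the vertices by age, the initial ones arbitrarily. Each vertex is the younger end of at most $k+1$ edges. If $w$ is the younger end of an edge $vw$, then $f(v)^2\le2f(w)^2+2(f(v)-f(w))^2$. Summing over the edges,
$$
|f|^2\le\sum_v\deg(v)f(v)^2\le3(k+1)|f|^2+2|df|^2 .
$$
By the min-max principle, the eigenvalues $\mu_i$ of the normalized Laplacian and $\lambda_i$ of the graph Laplacian satisfy $\lambda_i/(3k+3+2\lambda_i)\le\mu_i\le\lambda_i$. So \eqref{e:main} holds for the $\mu_i$ as well, which gives the relaxation time $t_{\rm rel}$.

For the mixing time use $(t_{\rm rel}-1)\log2\le t_{\rm mix}\le\lceil t_{\rm rel}\log(4/\pi_{\min})\rceil$ (\cite{LP}, Section 12.2). Here the smallest stationary probability $\pi_{\min}$ is at least $c/n$.

The average return probability after $t$ steps is $(n+k+2)^{-1}\sum_i(1-\mu_i/2)^t$, including the zero eigenvalue. By \eqref{e:main} it lies, for large $t$, between $ct^{-\theta_0-\vep}$ and $n^{-1}+Ct^{-\theta_0+\vep}$, with a random finite $C$.
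\end{proof}

\begin{proof}[Proof of Corollary \ref{c:orders}]
We have $1/\theta_\ell\ge(a_\ell-a_{\ell+1})/\rho$, and the right-hand sides add up to $a_0/\rho=1$. This proves $(i)$. For $(ii)$, Corollary \ref{c:phase}$(i)$ gives $\theta_0\ge\rho/2$. By \eqref{e:abounds} and \eqref{e:theta}, $\theta_{k-3}\le(\rho+18)/4$ for $s=1$, and $\theta_{k-5}\le(\rho+35)/5$ for $s=0$. These bounds are less than $\rho/2$ for $\rho\ge19$ and $\rho\ge24$, respectively.
\end{proof}

\section{Appendix}

Consider a birth process that starts at $0$ and has rate $r+\beta i$ in state $i$, where $r,\beta>0$. It is classical that its value at time $t$ equals $i$ with probability
\begin{equation}\label{e:NB}
\binom{i+r/\beta-1}{i}e^{-rt}(1-e^{-\beta t})^i,
\end{equation}
and that $e^{-\beta t}$ times this value converges almost surely to a Gamma$(r/\beta,1)$ variable. For the latter fact see, for example, \cite{WR}.

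\begin{lemma}\label{l:branching}
$(a)$ Let $\nu_t$ be $\nu(X(t))$ or $\nu(B(t))$. Then $e^{-\rho t}\nu_t$ converges almost surely to a positive limit and is bounded in $L^m$ for every $m$.

$(b)$ For $s\ge0$, the children in the future of a face of rate $r=\sum r_i$ split into independent families, the $i$th of which grows at rate $r_i$ plus $s$ times its size. For every $s$, the future of a face of rate $r$ is a union of $\lceil r\rceil$ independent \emph{parts}, each of which can be coupled to lie inside a copy of $B(\cdot)$. If $r\ge1$, the future contains a copy of $B(\cdot)$. The faces of a complex $K$ have between $c(1+\nu(K))$ and $C(1+\nu(K))$ parts in total.

$(c)$ After time $v$, a part acquires children of its face at mean rate at most $e^{s_+v}$. A face of degree $D$ has, after time $v$, a degree whose $L^m$ norm is at most $C_mD(1+v)e^{s_+v}$.
\end{lemma}

\begin{proof}
Each birth raises the total rate by $\rho$, so $(a)$ follows from the facts above. The first claim of $(b)$ holds because the rates of the families add up to the rate of the face. To get the parts, take $r_i\le1$ for all $i$, and $r_1=1$. For $s=-1$ we have $r\in\{0,1\}$ and no splitting is needed. The number of parts lies between the total rate and twice the total rate. For $(c)$, the number of children in a part has the law \eqref{e:NB} with $\beta=s$ if $s>0$, is Poisson if $s=0$, and is at most $1$ if $s=-1$.
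\end{proof}

\begin{lemma}\label{l:cell}
Let $\tau$ be a cell and $h\in Z^p(\tau)$.

$(a)$ For every vertex $w\in\tau$ we have $|h|^2_\tau\le C\sum_{F\ni w}h(F)^2$. Consequently, $\|h\|_K^2\le C|h|^2$ for every cocycle $h$ on $K$. If $B$ is the branch of a face $\sigma$ and $h$ is a cocycle on $B$, then $\|h\|_B^2\le C\sum_{F\not\subset\sigma}h(F)^2$.

$(b)$ Let $p\le k$ and $h\ne0$, and let $R$ be the intersection of the $p$-simplices on which $h\neq0$. Then $|R|\le p$, and $h$ vanishes on the face $\tau\setminus\{v\}$ exactly when $v\in R$.

$(c)$ There is $C_0=C_0(k)\ge1$ with the following property. If $p\le k$ and the branch of a noninitial cell $\tau$ has $p$-strength less than $x$, then at least $k+1-p$ of its new faces have branches of $p$-strength less than $C_0x$.
\end{lemma}

\begin{proof}
$(a)$ If $w\notin F$, the identity $dh(F\cup\{w\})=0$ expresses $h(F)$ through values on simplices containing $w$. For the other two claims take $w$ to be the apex, and note that each simplex is created with exactly one cell.

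$(b)$ If $h(F)\ne0$ and $w\in\tau\setminus F$, the same identity gives a second $p$-simplex on which $h\neq0$. Hence $|R|\le p$. The second claim restates the definition of $R$.

$(c)$ Otherwise, at least $p+1$ new faces have branches of $p$-strength at least $C_0x$. By $(b)$, restriction to these faces is injective on $Z^p(\tau)$, so the sum of $|h|^2_{\sigma'}$ over them is at least $c|h|_\tau^2$. Every extension of a cocycle $z$ from the base then costs at least $cC_0x|z|^2$. This is a contradiction if $C_0\ge1/c$.
\end{proof}

\end{document}
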